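\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\setenumerate{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Cmin}{C_{\min}}
\newcommand{\Cmax}{C_{\max}}

\title{Dynamic Random Utility from Static Inequalities:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashaev, Aguiar, Pl\'avala, and Gauthier (2023) characterize the Dynamic
Random Utility Model (DRUM) by Kronecker products of static inequalities
imposed on replicated time periods. They also determine when no replication
is needed. Their proof rests on a de Finetti theorem for cones and on the
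solution of Barker's conjecture. We give a self-contained proof that uses
neither. Replication works because of one variance computation. The need
for it follows from one edge and one facet of a polytope. The argument
covers any number of periods and dispenses with their row rank assumption.
\end{abstract}

\section{Introduction}

Which panels of choices can come from a population of utility maximizers
whose tastes change over time? Kashaev, Aguiar, Pl\'avala, and Gauthier
(2023; henceforth, KAPG) answer this question in three theorems, whose
numbering we keep. Theorem~\ref{thm:mix} describes DRUM as a mixture of
deterministic types, along the lines of McFadden and Richter (1990).
Theorem~\ref{thm:cone} converts Kronecker products of generators into
Kronecker products of inequalities. Theorem~\ref{thm:drum} uses this
conversion to build the axioms of DRUM from those of the static Random
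Utility Model (RUM).

The difficulty lies in Theorem~\ref{thm:cone}, for which KAPG rely on two
results about general convex cones. The first, due to Aubrun,
M\"uller-Hermes, and Pl\'avala (2022), says that the inequalities become
sufficient when periods are replicated arbitrarily often. The second, due to
Aubrun, Lami, Palazuelos, and Pl\'avala (2021), says when they suffice
without replication. The cones in KAPG are polyhedral, and we use this to
replace each result with a short direct argument.

For the first result, we read the slacks of the replicated inequalities as a
probability distribution and draw one inequality for each replica. The slacks
of the data are then the expected product of the empirical frequencies of
these draws. A frequency vector is nonnegative. It can fail to be the slack
vector of a static model only by leaving a certain linear subspace. The
deviations of different replicas from that subspace are orthogonal, so they
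average out.

For the second result, we use the fact that a polytope other than a simplex
has an edge that misses a facet. Given such an edge in each of two periods, a
three-term formula produces a vector that satisfies all the product
inequalities. Three zeros and one positive number show that it is not a
mixture. This is the paradox of Hardy (1993), and it applies directly in
every dimension.

The only outside tools are textbook facts of finite-dimensional convexity,
which we list in the appendix.

\medskip
\noindent\textbf{Outline} Section~\ref{sec:setup} defines the model and gives
an example. Sections~\ref{sec:mix} and~\ref{sec:ineq} state the theorems.
Section~\ref{sec:lit} compares the proof with earlier ones and credits the
ideas it borrows. Section~\ref{sec:concl} concludes.
Appendix~\ref{app} contains the proofs.

\section{Setup}\label{sec:setup}

There are periods $t=1,\dots,T$. Period $t$ has a finite choice set $X^t$,
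nonempty menus $B^t_1,\dots,B^t_{J^t}\subseteq X^t$, and a nonempty set $U^t$
of admissible injective utility functions on $X^t$. In KAPG, admissibility
means monotonicity in a given partial order. Its meaning plays no role here.

A \emph{menu path} $\bj=(j_1,\dots,j_T)$ selects one menu in each period. A
\emph{dynamic stochastic choice function} $\rho$ assigns a probability
distribution $\rho_{\bj}$ on $\prod_tB^t_{j_t}$ to every observed menu path.
We stack these probabilities in a vector. A prime denotes transposition,
$\one$ is a vector of ones, and vector inequalities hold entrywise.

\begin{definition}[DRUM]
We call $\rho$ \emph{consistent with DRUM} if some probability measure $\mu$
on $\prod_tU^t$ satisfies
\[
\rho_{\bj}(x_1,\dots,x_T)
=\mu\{u:\ x_t\text{ maximizes }u^t\text{ on }B^t_{j_t}\text{ for all }t\}
\]
for all observed $\bj$ and all $x_t\in B^t_{j_t}$.
\end{definition}

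Each $u^t\in U^t$ defines a vector indexed by the pairs $(x,j)$ with
$x\in B^t_j$. Its entry is $1$ if $x$ maximizes $u^t$ on $B^t_j$ and $0$
otherwise. Let $A^t$ have these vectors as columns, with each distinct vector
listed once. Let $A_T$ consist of the rows of $\bigotimes_tA^t$ that belong to
observed menu paths.

\subsection{Preview of the Argument: Three Alternatives}\label{sec:preview}

Let $T=2$. In both periods the menus are $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$,
and all rankings are admissible. Write $[132]$ for the column of $A^t$ that
belongs to the ranking $1\succ3\succ2$, and so on. Put
\[
a=[132],\qquad b=[231],\qquad d=[123]-[132]=[231]-[321].
\]
Then $a$, $a+d$, $b$, and $b-d$ are all rational types. Consider
$\rho=\frac12(d\otimes d+b\otimes a+a\otimes b)$. The entries of $2\rho$ are
as follows, with period~1 in the rows and with $1|12$ denoting the choice of
$1$ from $\{1,2\}$:
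\[
\begin{array}{c|cc|cc|cc}
 &1|12&2|12&1|13&3|13&2|23&3|23\\ \hline
1|12&0&1&0&1&1&0\\
2|12&1&0&1&0&0&1\\ \hline
1|13&0&1&0&1&1&0\\
3|13&1&0&1&0&0&1\\ \hline
2|23&1&0&1&0&1&0\\
3|23&0&1&0&1&0&1
\end{array}
\]
Inequality~\eqref{eq:pos} in the appendix shows that $\rho$ satisfies the
product of any two inequalities valid for RUM. Yet DRUM cannot generate it.
Half of the population would have to prefer $2$ to $3$ in both periods. The
zeros at $(2|12,\,2|23)$ and $(2|23,\,2|12)$ force these people to prefer $1$
to $2$ in both periods. The zero at $(1|12,\,1|12)$ says that nobody does.
Lemma~\ref{lem:edge} finds the same pattern in every polyhedral cone with
linearly dependent extreme rays.

\section{Characterization of DRUM via Mixtures}\label{sec:mix}

We begin with the mixture representation. Its proof is the standard one, and
we include it for completeness.

\begin{definition}[Axiom of Dynamic Stochastic Revealed Preference]
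We say that $\rho$ satisfies \emph{ADSRP} if $w'\rho\le\max_aw'a$ for every
vector $w$ of nonnegative integers, where $a$ ranges over the columns of
$A_T$.
\end{definition}

The entries of $w$ count how often each choice path occurs in a finite list.

\begin{theorem}\label{thm:mix}
These four conditions are equivalent:
\begin{enumerate}
\item $\rho$ is consistent with DRUM.
\item $\rho=A_T\nu$ for a probability vector $\nu$.
\item $\rho=A_T\nu$ for some $\nu\ge0$.
\item $\rho$ satisfies ADSRP.
\end{enumerate}
\end{theorem}

\section{Characterization of DRUM via Linear Inequalities}\label{sec:ineq}

\subsection*{$\mathcal V$- and $\mathcal H$-representations of Product Cones}

For each $t$, let
\[
C^t=\{K^tv:v\ge0\}=\{x:L^tx\ge0\}
\]
be a nonzero cone that contains no line. This includes the proper cones of
KAPG, for which $K^t$ must also have full row rank. The kernel of $L^t$ lies
in $C^t$, so $L^t$ is injective. Kronecker products of these matrices are
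therefore injective too. Define
\[
\Cmin=\Big\{\Big(\bigotimes_tK^t\Big)v:v\ge0\Big\},\qquad
\Cmax=\Big\{x:\Big(\bigotimes_tL^t\Big)x\ge0\Big\}.
\]
Equivalently, $\Cmin$ consists of the finite sums of products
$x^1\otimes\dots\otimes x^T$ with $x^t\in C^t$.

Fix $\phi^t=L^{t\prime}\lambda^t$, where every entry of $\lambda^t$ is
positive. Every interior point $\phi$ of $\{L^{t\prime}v:v\ge0\}$ has this
form, because $\phi-\varepsilon L^{t\prime}\one$ stays in that cone for small
$\varepsilon>0$. Since $L^t$ is injective, $\phi^{t\prime}x>0$ for all nonzero
$x\in C^t$. The matrix
\[
\gamma^t_k=\frac1k\sum_{j=1}^k
(\phi^{t\prime})^{\otimes(j-1)}\otimes I\otimes(\phi^{t\prime})^{\otimes(k-j)}
\]
reduces $k$ replicas of period $t$ to one. For a vector of positive integers
$\bk=(k_1,\dots,k_T)$ with $k_1=1$, put
\[
\Gamma_{\bk}=I\otimes\gamma^2_{k_2}\otimes\dots\otimes\gamma^T_{k_T},\qquad
C_{\bk}=\Big\{\Gamma_{\bk}z:\Big(\bigotimes_t(L^t)^{\otimes k_t}\Big)z\ge0\Big\}.
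\]
Our $\Gamma_{\bk}$ is the transpose of the one in KAPG. Note that
$C_{(1,\dots,1)}=\Cmax$.

\begin{theorem}\label{thm:cone}\leavevmode
\begin{enumerate}
\item $\Cmin=\bigcap_{\bk}C_{\bk}$.
\item If at most one $K^t$ lacks full column rank, then $\Cmin=\Cmax$. The
converse holds when the columns of each $K^t$ generate distinct extreme rays
of $C^t$.
\end{enumerate}
\end{theorem}

KAPG leave the last proviso implicit. It is needed, since repeating a column
destroys full column rank without changing any cone. It can always be met by
deleting redundant columns, and the matrices $A^t$ meet it automatically.

\subsection*{$\mathcal H$-representation of DRUM}

For Kronecker products to act on $\rho$, all menu paths must be present, and
we now assume that they are. This loses nothing. Partial data are consistent
with DRUM exactly when they have a completion that is, because any $\mu$
defines probabilities on all menu paths.

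Let $E^t$ be the matrix for which $E^tx=0$ says that the entries of $x$ have
the same sum on every menu of period $t$. Thus $E^tA^t=0$.

\begin{definition}[Stability and uniqueness]
A vector indexed by periods, or by replicas of periods, is \emph{stable} if,
for every $t$, applying $E^t$ to any one factor of period $t$ gives zero.
DRUM satisfies \emph{uniqueness} if at most one $A^t$ lacks full column rank.
\end{definition}

Let $H^t$ be any $\mathcal H$-representation of static RUM, with or without
the adding-up constraints. That is,
\[
\{A^tv:v\ge0\}=\{x:H^tx\ge0,\ E^tx=0\}.
\]
Define $\Gamma_{\bk}$ by taking $\phi^{t\prime}$ to be the average of the rows
of $H^t$.

\begin{theorem}\label{thm:drum}\leavevmode
\begin{enumerate}
\item $\rho$ is consistent with DRUM if and only if it is stable and, for
every $\bk$, there is a stable $z$ with
\[
\rho=\Gamma_{\bk}z,\qquad\Big(\bigotimes_t(H^t)^{\otimes k_t}\Big)z\ge0 .
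\]
If each $H^t$ includes the adding-up constraints, stability of $z$ need not
be imposed.
\item Under uniqueness, $\rho$ is consistent with DRUM if and only if it is
stable and $(\bigotimes_tH^t)\rho\ge0$. If uniqueness fails, some stable
dynamic stochastic choice function satisfies these inequalities and is not
consistent with DRUM.
\end{enumerate}
\end{theorem}

KAPG assume in addition that $A^t$ has full row rank after one row is deleted
from every menu but the first. We do not need this assumption. The reduced
vectors with which they compute are coordinates for our stable $z$.

\subsection*{Back to the Example}

The adding-up constraints must reach $z$ in one of the two ways allowed in
part (i). To see why, keep only the menus $\{1,2\}$ and $\{2,3\}$ in
Section~\ref{sec:preview}. All four static choice patterns are rational, so we
may take $H^t=I$. If $z$ were not required to be stable, every $\rho\ge0$ would
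pass, by Theorem~\ref{thm:cone}(i) with $K^t=L^t=I$. But the $\rho$ of the
example is stable, and we refuted DRUM using only these two menus.

\section{Related Literature}\label{sec:lit}

The three theorems are due to KAPG, apart from the relaxed rank assumption and
the conventions spelled out above. Theorem~\ref{thm:mix} adapts McFadden and
Richter (1990) and Kitamura and Stoye (2018). Li (2021) and Chambers,
Masatlioglu, and Turansick (2021) obtained cases of the first statement of
Theorem~\ref{thm:drum}(ii). Kashaev, Pl\'avala, and Aguiar (2024) show that
finitely many replicas suffice for two agents with unrestricted choice
functions. That result does not impose rationality.

Aubrun, M\"uller-Hermes, and Pl\'avala (2022) prove
Theorem~\ref{thm:cone}(i) for two arbitrary proper cones and state the version
with more factors in a remark. They extract an infinite compatible sequence of
symmetric extensions, apply de Finetti's theorem, and locate the mixing
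measure by intersecting simplices. Zeiss, Ko{\ss}mann, Schwonnek, and
Pl\'avala (2026) obtain a rate of convergence for general cones using a conic
relative entropy. Christandl and Toner (2009) give a finite de Finetti theorem
for conditional probability distributions. Our proof treats all periods at
once and needs no symmetrization, infinite extension, or entropy. It borrows
two ideas. Mixing over empirical frequencies is the device of Diaconis and
Freedman (1980). Encoding a state by the outcome probabilities of one
measurement appears in Caves, Fuchs, and Schack (2002) and in Barrett and
Leifer (2009).

The first statement of Theorem~\ref{thm:cone}(ii) goes back to Namioka and
Phelps (1969). Its converse is the polyhedral case of Barker's conjecture.
Aubrun, Lami, and Palazuelos (2019) and van Dobben de Bruyn (2020) prove this
case by reducing to three-dimensional cones, which then need a separate
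argument. Aubrun, Lami, Palazuelos, and Pl\'avala (2021) handle all proper
cones in finite dimension, using a topological argument and a long Bell
inequality computation. Umekawa, Ono, and Wen (2026) reach infinite dimension
through curvature estimates. We make no claim about cones that are not
polyhedral.

Our proof of the converse has three known ingredients. The
vector~\eqref{eq:W} and the check of its positivity are, up to relabeling,
those of Aubrun, Lami, Palazuelos, and Pl\'avala (2021). They generalize the
box of Popescu and Rohrlich (1994), of which our example is a version. The
argument from three zeros is that of Hardy (1993), studied for polygonal
models by Kolangatt et al.\ (2022). The existence of an edge that misses a
facet is due to Helm and Miller (2003); see also Develin (2004). We reprove it
below. Our contribution is to observe that this edge and facet supply Hardy's
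zeros, which removes both the reduction to dimension three and the Bell
inequality.

\section{Conclusion}\label{sec:concl}

The characterization of DRUM follows from two elementary facts. Empirical
frequencies across many replicas nearly obey the linear equations of the
static model. And two static models that are not simplices always produce
Hardy's paradox. Neither fact involves utility maximization, so the same proof
applies to any model whose static form is a mixture of finitely many types and
whose types may be arbitrarily correlated over time.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item \textsc{Aubrun, G., Lami, L.} and \textsc{Palazuelos, C.} (2019).
Universal entangleability of non-classical theories. arXiv:1910.04745.
\item \textsc{Aubrun, G., Lami, L., Palazuelos, C.} and \textsc{Pl\'avala, M.}
(2021). Entangleability of cones. \emph{Geometric and Functional Analysis},
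\textbf{31}, 181--205.
\item \textsc{Aubrun, G., M\"uller-Hermes, A.} and \textsc{Pl\'avala, M.}
(2022). Monogamy of entanglement between cones. arXiv:2206.11805.
\item \textsc{Barrett, J.} and \textsc{Leifer, M.} (2009). The de Finetti
theorem for test spaces. \emph{New Journal of Physics}, \textbf{11}, 033024.
\item \textsc{Caves, C.~M., Fuchs, C.~A.} and \textsc{Schack, R.} (2002).
Unknown quantum states: the quantum de Finetti representation. \emph{Journal
of Mathematical Physics}, \textbf{43}, 4537--4559.
\item \textsc{Chambers, C.~P., Masatlioglu, Y.} and \textsc{Turansick, C.}
(2021). Correlated choice. arXiv:2103.05084.
\item \textsc{Christandl, M.} and \textsc{Toner, B.} (2009). Finite de Finetti
theorem for conditional probability distributions describing physical
theories. \emph{Journal of Mathematical Physics}, \textbf{50}, 042104.
\item \textsc{Develin, M.} (2004). Disjoint faces of complementary dimension.
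\emph{Beitr\"age zur Algebra und Geometrie}, \textbf{45}, 463--464.
\item \textsc{Diaconis, P.} and \textsc{Freedman, D.} (1980). Finite
exchangeable sequences. \emph{Annals of Probability}, \textbf{8}, 745--764.
\item \textsc{van Dobben de Bruyn, J.} (2020). Tensor products of convex
cones. arXiv:2009.11843.
\item \textsc{Hardy, L.} (1993). Nonlocality for two particles without
inequalities for almost all entangled states. \emph{Physical Review Letters},
\textbf{71}, 1665--1668.
\item \textsc{Helm, D.} and \textsc{Miller, E.} (2003). Bass numbers of
semigroup-graded local cohomology. \emph{Pacific Journal of Mathematics},
\textbf{209}, 41--66.
\item \textsc{Kashaev, N., Aguiar, V.~H., Pl\'avala, M.} and
\textsc{Gauthier, C.} (2023). Dynamic and stochastic rational behavior.
arXiv:2302.04417, version of August 2023.
\item \textsc{Kashaev, N., Pl\'avala, M.} and \textsc{Aguiar, V.~H.} (2024).
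Entangled vs.\ separable choice. arXiv:2403.09045, version of December 2026.
\item \textsc{Kitamura, Y.} and \textsc{Stoye, J.} (2018). Nonparametric
analysis of random utility models. \emph{Econometrica}, \textbf{86},
1883--1909.
\item \textsc{Kolangatt, M., Muruganandan, T., Naik, S.~G., Guha, T., Banik,
M.} and \textsc{Saha, S.} (2022). Bipartite polygon models: entanglement
classes and their nonlocal behaviour. arXiv:2205.05415.
\item \textsc{Li, R.} (2021). An axiomatization of stochastic utility.
arXiv:2102.00143.
\item \textsc{McFadden, D.} and \textsc{Richter, M.~K.} (1990). Stochastic
rationality and revealed stochastic preference. In \emph{Preferences,
Uncertainty, and Optimality}, Westview Press, 161--186.
\item \textsc{Namioka, I.} and \textsc{Phelps, R.~R.} (1969). Tensor products
of compact convex sets. \emph{Pacific Journal of Mathematics}, \textbf{31},
469--480.
\item \textsc{Popescu, S.} and \textsc{Rohrlich, D.} (1994). Quantum
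nonlocality as an axiom. \emph{Foundations of Physics}, \textbf{24}, 379--385.
\item \textsc{Umekawa, S., Ono, K.} and \textsc{Wen, J.} (2026). Every pair of
non-classical systems is entangleable: Barker's conjecture in infinite
dimensions. arXiv:2612.45218.
\item \textsc{Zeiss, J.~A., Ko{\ss}mann, G., Schwonnek, R.} and
\textsc{Pl\'avala, M.} (2026). Finite de Finetti for convex bodies and
polynomial optimization. arXiv:2601.15184.
\item \textsc{Ziegler, G.~M.} (1995). \emph{Lectures on Polytopes}. Springer.
\end{list}
\endgroup

\appendix
\section{Proofs}\label{app}

We use separation (Farkas' lemma), the compactness of the convex hull of a
compact set in finite dimension, and two facts about polyhedra (Ziegler, 1995,
Chapters 1--3).
\begin{enumerate}[label=(P\arabic*)]
\item Each face of a polyhedral cone is the zero set in the cone of a linear
functional that is nonnegative on the cone. Within its span, the cone is
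defined by its facet inequalities. A relative interior point of one facet
lies on no other facet.
\item If $a$ is a vertex of a polytope and $n_1,\dots,n_m$ are the adjacent
vertices, then every point of the polytope equals $a+\sum_i\alpha_i(n_i-a)$
for some $\alpha_i\ge0$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:mix}}

The choices of a single profile $u$ form a column of $A_T$, and every column
arises in this way. Hence (i) and (ii) are equivalent: given $\mu$, let $\nu$
be the distribution of that column; given $\nu$, pick one profile for each
column. Summing $\rho=A_T\nu$ over the choices in one menu path gives
$\one'\nu=1$, so (ii) and (iii) are equivalent. Averaging shows that (ii)
implies (iv).

If (ii) fails, separation gives $w$ with $w'\rho>\max_aw'a$. The inequality is
strict, so we may take $w$ rational. The vector $\rho$ and all columns of
$A_T$ have the same sum, namely the number of observed menu paths. We may
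therefore add a multiple of $\one$ to $w$ and clear denominators to make its
entries nonnegative integers. Thus (iv) fails.\qed

\subsection{Proof of Theorem~\ref{thm:cone}(i)}

Multiply the rows of $L^t$ by the entries of $\lambda^t$. This changes none of
the cones and gives $\phi^{t\prime}=\one'L^t$.

Every nonzero product in $\Cmin$ is a positive multiple of some
$\bigotimes_tx^t$ with $x^t\in C^t$ and $\phi^{t\prime}x^t=1$. The choice
$z=\bigotimes_t(x^t)^{\otimes k_t}$ shows that this product is in the convex
cone $C_{\bk}$. Hence $\Cmin\subseteq C_{\bk}$.

Conversely, let $x\ne0$ lie in every $C_{\bk}$, and put
$y=(\bigotimes_tL^t)x$. Then $y\ge0$ and $y\neq0$, so we may scale $x$ to have
$\one'y=1$. Let $V^t$ be the range of $L^t$, and let $Q^t$ be the orthogonal
projection onto $(V^t)^\perp$.

\medskip\noindent\textbf{Step 1: $y$ is an average of products.}
Fix $n$, let $\bk=(1,n,\dots,n)$, and choose $z$ with
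\[
x=\Gamma_{\bk}z,\qquad q=\Big(\bigotimes_t(L^t)^{\otimes k_t}\Big)z\ge0 .
\]
Index the entries of $q$ by $(r,s)$. Here $r$ is a row index of $L^1$, and
$s=(s_{t,j})_{t\ge2,\,j\le n}$ lists a row index of $L^t$ for each replica of
each later period. By the definition of $q$,
\begin{equation}\label{eq:fiber}
\text{if one index of period $t$ varies and all others are fixed, $q$ gives a
vector in $V^t$.}
\end{equation}
For $t\ge2$, let $F^t(s)=\frac1n\sum_je_{s_{t,j}}$ be the vector of empirical
frequencies, where $e_i$ is the $i$-th unit vector. Since
$\phi^{t\prime}=\one'L^t$,
\[
L^t\gamma^t_n=\Big(\frac1n\sum_{j=1}^n
(\one')^{\otimes(j-1)}\otimes I\otimes(\one')^{\otimes(n-j)}\Big)(L^t)^{\otimes n}.
\]
The matrix in parentheses sends $\bigotimes_je_{s_{t,j}}$ to $F^t(s)$.
Therefore
\[
y=\sum_sq(\cdot,s)\otimes F^2(s)\otimes\dots\otimes F^T(s).
\]
Summing all entries gives $\one'q=1$, so we can draw $(r,s)$ from $q$. Let
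$F^1(s)$ be the conditional distribution of $r$ given $s$. Then
\[
y=\E\big[F^1\otimes\dots\otimes F^T\big],
\]
and $Q^1F^1=0$ by \eqref{eq:fiber}.

\medskip\noindent\textbf{Step 2: the factors are close to $V^t$.}
Fix $t\ge2$ and $j\ne l$. Let $P$ be the matrix of the joint distribution of
$(s_{t,j},s_{t,l})$. Each column of $P$ is a sum of vectors of the kind in
\eqref{eq:fiber}, so $Q^tP=0$. Hence
\[
\E\big[(Q^te_{s_{t,j}})'(Q^te_{s_{t,l}})\big]=\operatorname{tr}(Q^tP)=0 .
\]
Only the diagonal terms survive in the square of the average, and so
\[
\E\|Q^tF^t\|^2=\frac1{n^2}\sum_{j=1}^n\E\|Q^te_{s_{t,j}}\|^2\le\frac1n .
\]

\medskip\noindent\textbf{Step 3: the limit.}
Let $S$ be the convex hull of the points
\[
\Big(p^1\otimes\dots\otimes p^T,\ \sum_t\|Q^tp^t\|^2\Big),
\]
where each $p^t$ is a probability vector on the rows of $L^t$. The set $S$ is
compact and does not depend on $n$. By Steps 1 and 2, it contains
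$(y,\varepsilon_n)$ with $0\le\varepsilon_n\le T/n$. So it contains $(y,0)$.
This means that $y$ is a convex combination of products $\bigotimes_tp^t$ with
$Q^tp^t=0$ for all $t$. Each such $p^t$ equals $L^tx^t$ for some $x^t$, and
$x^t\in C^t$ because $p^t\ge0$. Since $\bigotimes_tL^t$ is injective, $x$ is
the same convex combination of the products $\bigotimes_tx^t$. Thus
$x\in\Cmin$.\qed

\subsection{Proof of Theorem~\ref{thm:cone}(ii)}

Part (i) gives $\Cmin\subseteq\Cmax$. The order of the periods does not matter
in what follows.

\medskip\noindent\textbf{Sufficiency.}
We use induction on $T$. The case $T=1$ holds by definition. For $T\ge2$,
reorder the periods so that $K^1$ has full column rank, and let
$M=\bigotimes_{t\ge2}L^t$. Arrange $x\in\Cmax$ as a matrix $X$ with period~1
in the rows, so that $L^1XM'\ge0$. The columns of $XM'$ lie in $C^1$, so
$XM'=K^1N$ with $N\ge0$. Since $M$ is injective, $X=K^1Y$ for
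$Y=NM(M'M)^{-1}$. Canceling $K^1$ in $K^1YM'=K^1N$ gives $YM'\ge0$. By
induction, each row of $Y$ is a sum of products of elements of
$C^2,\dots,C^T$. Now $X=K^1Y$ shows that $x\in\Cmin$.

\medskip\noindent\textbf{Necessity.}
We first locate the pattern of Section~\ref{sec:preview} in a single cone.

\begin{lemma}\label{lem:edge}
Let $C$ be a polyhedral cone with no line, generated by linearly dependent
vectors that span distinct extreme rays. There are vectors $a,b,d$ and linear
functionals $f,g,h$, nonnegative on $C$, such that
\begin{enumerate}[label=(\alph*)]
\item $a$, $a+d$, $b$, and $b-d$ lie in $C$;
\item $f(b)=f(d)=0$, \ $g(a)=g(d)=0$, \ and \ $h(a)=0<h(d)$;
\item if $x\in C$ is nonzero and $g(x)=0$, then $f(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the span of $C$; the functionals can then be extended arbitrarily.
Take a linear relation among the generators, and a generator that occurs in
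it. Since $C$ has no line, some facet functional $f$ is positive on that
generator. Applying $f$ to the relation shows that $f$ is positive on a second
generator as well.

Let $\Pi$ be a polytope that is a cross-section of $C$, so that its vertices
are positive multiples of the generators. Let $a$ be a vertex with $f(a)>0$.
We claim that $f$ is positive at some adjacent vertex. Otherwise, for any
$x\in\Pi$ written as in (P2), we have $0\le f(x)=(1-\sum_i\alpha_i)f(a)$, so
$\sum_i\alpha_i\le1$. Then $\Pi$ is the convex hull of $a$ and its adjacent
vertices, and $a$ is the only vertex where $f$ is positive. This contradicts
the previous paragraph.

Let $c$ be such an adjacent vertex, rescaled so that $f(c)=f(a)$, and put
$d=c-a$. By (P1), choose $g$ to vanish in $C$ exactly on the face generated by
$a$ and $c$, and $h$ to vanish in $C$ exactly on the ray of $a$. Take $b$ in
the relative interior of the facet of $f$. Then $f(b-d)=0$, and every other
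facet functional is positive at $b$. After multiplying $b$ by a large number,
we therefore have $b-d\in C$. This gives (a) and (b). Property (c) holds
because $f$ is positive at both $a$ and $c$.
\end{proof}

Suppose that $K^1$ and $K^2$ lack full column rank. Apply the lemma to $C^1$
and $C^2$, marking the resulting objects with subscripts, and put
\begin{equation}\label{eq:W}
W=d_1\otimes d_2+b_1\otimes a_2+a_1\otimes b_2 .
\end{equation}
Let $\ell_t$ be a linear functional that is nonnegative on $C^t$. By (a),
$-\ell_t(a_t)\le\ell_t(d_t)\le\ell_t(b_t)$. If $\ell_1(d_1)$ and $\ell_2(d_2)$
have opposite signs, the absolute value of their product is thus at most
$\ell_1(b_1)\ell_2(a_2)$ or at most $\ell_1(a_1)\ell_2(b_2)$. In every case,
\begin{equation}\label{eq:pos}
(\ell_1\otimes\ell_2)(W)\ge0 .
\end{equation}
In particular, $(L^1\otimes L^2)W\ge0$. Next, (b) gives
\[
(h_1\otimes h_2)(W)>0,\qquad
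(g_1\otimes h_2)(W)=(h_1\otimes g_2)(W)=(f_1\otimes f_2)(W)=0 .
\]
Suppose that $W$ were a sum of terms $x_1\otimes x_2$ with $x_t\in C^t$. All
four product functionals are nonnegative on each term, so the last three
vanish on each term. Some term has $h_1(x_1)h_2(x_2)>0$. For that term the
first two zeros give $g_1(x_1)=g_2(x_2)=0$. By (c), $f_1(x_1)f_2(x_2)>0$,
which contradicts the third zero.

This settles $T=2$. For $T>2$, pick $w^t\in C^t$ with $\phi^{t\prime}w^t=1$.
The vector $W\otimes w^3\otimes\dots\otimes w^T$ lies in $\Cmax$. If it lay in
$\Cmin$, applying $\phi^{t\prime}$ in each period $t\ge3$ would give a
decomposition of $W$ of the kind just excluded.\qed

\subsection{Proof of Theorem~\ref{thm:drum}}

Let $K^t=A^t$, and let $L^t$ stack $H^t$, $E^t$, and $-E^t$. Both matrices
describe the same cone. It is nonzero and contains no line, since it consists
of nonnegative vectors. The rows of $E^t$ and $-E^t$ cancel, so the average
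row of $H^t$ is a positive multiple of $\one'L^t$. Theorem~\ref{thm:cone}
therefore applies. By Theorem~\ref{thm:mix}, $\rho$ is consistent with DRUM if
and only if $\rho\in\Cmin$.

For every $\bk$, we have
\begin{equation}\label{eq:stable}
\Big(\bigotimes_t(L^t)^{\otimes k_t}\Big)z\ge0
\iff z\text{ is stable and }\Big(\bigotimes_t(H^t)^{\otimes k_t}\Big)z\ge0 .
\end{equation}
Indeed, if $z$ is stable, each product of rows that involves a row of
$\pm E^t$ vanishes on $z$. This gives the implication from right to left.
Conversely, assume the left side. Put $E^t$ in one factor and keep the
matrices $L$ in all others. The resulting product vanishes on $z$, because
both it and its negative are nonnegative on $z$. Canceling the injective
factors $L$ shows that $z$ is stable. The inequalities on the right are among
those on the left.

Part (i) now follows from Theorem~\ref{thm:cone}(i) and \eqref{eq:stable}.
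Stability of $\rho$ is contained in the case $\bk=(1,\dots,1)$. If each $H^t$
includes the adding-up constraints, we may also apply
Theorem~\ref{thm:cone}(i) with $L^t=H^t$, which gives the version in which $z$
need not be stable.

By \eqref{eq:stable}, $\Cmax$ is the set of stable $x$ with
$(\bigotimes_tH^t)x\ge0$. So the first statement of part (ii) follows from
Theorem~\ref{thm:cone}(ii).

Finally, suppose that uniqueness fails. The columns of $A^t$ are distinct
vertices of the unit cube and have the same sum, so they generate distinct
extreme rays. Theorem~\ref{thm:cone}(ii) gives $x\in\Cmax\setminus\Cmin$. Each
coordinate functional is nonnegative on $C^t$, so by Farkas' lemma it is a
nonnegative combination of the rows of $L^t$. Hence $x\ge0$. By stability, $x$
has the same sum on every menu path, and this sum is positive because
$x\ne0$. Dividing $x$ by it gives the required dynamic stochastic choice
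function.\qed

\end{document}
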